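# Correlation exponents of the XX spin-1/2 chain with locally correlated random couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground-state spin correlations of the XX chain with couplings $J_1J_1J_2J_2\dots$ and disorder strength $D$. Their exponents were previously estimated by exact diagonalization. We prove that the mean longitudinal correlation is of order $r^{-2}$ for every $D$, and that the typical one has exponent $\max(2,1+2D)$. We also prove that the typical transverse exponent exists, and express it through two independent strings with stable random masses. It equals $1/2$ if and only if $D\le1/2$, and approaches $1$ with a deficit of order $1/D$. Both typical exponents therefore leave their clean values at $D_c=1/2$, rather than at the numerical estimate $0.3$.

## 1. Introduction

Independent random couplings drive the XX chain to an infinite-randomness fixed point [1]. Hoyos, Laflorencie, Vieira and Vojta found that making the couplings equal in pairs changes this picture [2]. Weak disorder becomes irrelevant, and strong disorder produces a line of finite-disorder fixed points.

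Getelina and Hoyos computed the correlation exponents along this line numerically and pointed out that no analytical theory predicted them [3]. Later work determined the dynamical exponent [4,5]. To our knowledge, the correlation exponents have remained underived. Here we derive the mean and typical longitudinal exponents and the typical transverse one.

Section 2 defines the model and states the results. Sections 3 and 4 treat the longitudinal and transverse correlations, and Sec. 5 discusses what remains open.

## 2. Model, known results and methods

### 2.1 Model

We label the spins alternately by integers $a$ and half-integers $b$:

$$H=\sum_bJ_b\sum_{a=b\pm1/2}\left(S^x_aS^x_b+S^y_aS^y_b\right).$$

The $J_b\in(0,1)$ are independent, with density $J^{1/D-1}/D$. The separation $r$ counts bonds. We take the thermodynamic limit of open chains first. An overline denotes the disorder average, and $C_{\rm typ}=\exp\overline{\ln|C|}$. The symbol $\asymp$ means equality up to positive factors bounded uniformly in $r$.

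Define the *masses* $m_b=J_b^{-2}\ge1$, so that $\Pr(m>t)=t^{-1/(2D)}$. Set

$$\Lambda_n=\begin{cases}n,&D<1/2,\\ n\ln n,&D=1/2,\\ n^{2D},&D>1/2,\end{cases}\qquad \alpha=\min\Big(1,\frac1{2D}\Big),\qquad\sigma=\frac{\alpha}{1+\alpha}.$$

We use standard facts about sums of masses. The process $\Lambda_n^{-1}\sum_{0<b<nx}m_b$ converges in law to a multiple of the subordinator $\xi(x)$ defined by $\overline{e^{-t\xi(x)}}=e^{-xt^\alpha}$. For $\alpha=1$ this means $\xi(x)=x$. At fixed $x$, the negative moments of the rescaled sum and the moments of its logarithm stay bounded.

### 2.2 Known results and new results

The clean exponents are $\eta_z=2$ and $\eta_x=1/2$ [6]. For the present model, numerical work gave a threshold $D_c\approx0.3$ and a mean longitudinal exponent close to $2$ [2,3,7]. Above the threshold, Ref. [3] found a typical longitudinal exponent growing linearly in $D$ and a transverse exponent rising toward $1$.

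For the equivalent Ising chain, Shirai and Tanaka bounded the dynamical exponent [4]. Juhász determined it, $z=\max(1,\frac12+D)$, through a mapping to random walks [5]. Thus the threshold $1/2$ was known for the energy gap. We prove the following for the correlations.

**Theorem 1.** *For odd $r\to\infty$, every $D$ and every $\gamma>0$,*

$$\overline{|C^{zz}|^\gamma}\asymp r^{-\gamma}\,\overline{\min(1,m/\Lambda_r)^\gamma},\qquad C^{zz}_{\rm typ}\asymp\frac1{r\Lambda_r}.$$

*In particular, $\overline{|C^{zz}|}\asymp r^{-2}$ and the typical exponent is $\max(2,1+2D)$. For $D<1/2$,*

$$r^2\,\overline{C^{zz}}\to-\frac1{\pi^2},\qquad r^2C^{zz}_{\rm typ}\to\frac{(1-2D)e^{2D}}{\pi^2}.$$

**Theorem 2.** *The limit $\eta_x=-\lim_{r\to\infty}\ln C^{xx}_{\rm typ}/\ln r$ exists and is continuous in $D$. It equals $1-\kappa/\sigma$, with $\kappa$ given by Eq. (17). For $D\le1/2$, $\eta_x=1/2$. For $D>1/2$,*

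$$\max\Big\{\frac{4D}{1+6D},\;1-\frac{64}{1+2D}\Big\}\le\eta_x\le1-\frac1{3(1+6D)}.\tag{1}$$

### 2.3 Methods

Let $(Me)_b=J_b[e(b+\frac12)-e(b-\frac12)]$, and put

$$K=MM^T=J\Delta J,\qquad\Omega=K^{1/2},\qquad G=\Omega^{-1}M.$$

Here $\Delta$ is the positive lattice Laplacian on half-integer sites. Its boundary condition is absorbing where the chain ends on an integer site and reflecting where it ends on a half-integer site.

Up to signs and a factor $1/2$, $G$ is the fermion correlation matrix between the two sublattices. Hence $C^{zz}(a,b)=-G_{ba}^2/4$ [6]. The matrix $K$ is similar to $m^{-1}\Delta$, which generates a trap model [8]. This is the random-walk structure also exploited in Ref. [5].

For a mass measure $d\xi$ on $x>0$, define the string function

$$A(\lambda)=\inf_{\phi(0)=1}\Big\{\int\phi'^2dx+\lambda\int\phi^2d\xi\Big\}.$$

Its minimizer $\psi$ is nonnegative, decreasing and convex. We use two facts about strings [9].

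- If the cumulative masses converge at continuity points, then $A$ converges pointwise. A clamped end counts as an infinite mass.
- One has $A(\lambda)=c_0+c_1\lambda+\int\frac{\lambda}{\lambda+t}\rho(dt)$, with $c_0,c_1,\rho\ge0$.

The second fact gives, for $x\ge0$,

$$A'(1)\frac{x}{1+x}\le A(1+x)-A(1)\le A(1)\,x.\tag{2}$$

The *window* $W_a$ consists of the $2p$ half-integer sites within distance $p$ of $a$, with absorbing ends. Call its halves $\mathsf L$ and $\mathsf R$. Their masses define two independent strings starting at $a$ and clamped at distance $p+\frac12$. Call their functions $A$ and $B$, and put $\Sigma=A+B$. Inserting a massless node at $a$ shows that

$$(K+\lambda)^{-1}_{bb'}=\frac{\sqrt{m_bm_{b'}}\,\psi(b)\psi(b')}{\Sigma(\lambda)},\qquad b\in\mathsf L,\ b'\in\mathsf R.\tag{3}$$

## 3. Longitudinal correlations

Take $a=0$ and $b=r/2$. Work in $W_0$ and let $p\to\infty$. A unit source at $b$ raises the node to potential $\psi(b)/\Sigma$, and so sends a current $A\psi(b)/\Sigma$ through it. Since $\Omega^{-1}=\frac2\pi\int_0^\infty(K+\omega^2)^{-1}d\omega$,

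$$|G_{b0}|=\frac2\pi\sqrt{m_b}\int_0^\infty\frac{A}{\Sigma}\,\psi(b)\,d\omega,\qquad\lambda=\omega^2.\tag{4}$$

Let $\mathcal M$, $\mathcal M_-$ and $\mathcal M_+$ be the total masses in $[-2b,2b]$, $[-b,0]$ and $[b/2,b]$.

The slope of $\psi$ is nonpositive and jumps by $\lambda m_k\psi(k)$ at site $k>0$. Therefore

$$\psi(b)\le\Big(1+\lambda\sum_{0<k\le b}k\,m_k\Big)^{-1}.\tag{5}$$

For a lower bound, take $\lambda\le1/(8b\mathcal M)$. The Green function of $-d^2/dx^2$ on $[0,2b]$ is at most $b/2$. Hence, for $|x|\le b$,

$$\psi(x)\ge1-\frac{|x|}{2b}-\frac{\lambda b\mathcal M}2\ge\frac14.$$

It follows that $A\ge\lambda\mathcal M_-/4$. A tent trial function gives $\Sigma\le1/b+\lambda\mathcal M\le2/b$. Inserting these bounds and (5) into (4) yields, in every sample and with an absolute constant $c>0$,

$$c\,\frac{m_b\mathcal M_-^2}{b\,\mathcal M^3}\le G_{b0}^2\le\frac{2m_b}{b\,\mathcal M_+}.\tag{6}$$

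Averaging the logarithm of (6) proves $C^{zz}_{\rm typ}\asymp1/(r\Lambda_r)$.

For the moments, use

$$\frac{m_b}{\mathcal M_+}\le\min\Big(1,\frac{m_b}{\Lambda_r}\Big)\max\Big(1,\frac{\Lambda_r}{\mathcal M_+-m_b}\Big).$$

The two factors are independent and the second has bounded moments. This gives the upper bound.

For the lower bound, restrict to $m_b\le2\Lambda_r$ and to the event that $\mathcal M_-$ and $\mathcal M-m_b$ are comparable with $\Lambda_r$. This event is independent of $m_b$, and its probability is bounded below. The restriction on $m_b$ costs only a constant factor, because $\Pr(\Lambda_r<m\le2\Lambda_r)\asymp\Pr(m>\Lambda_r)$. For $\gamma=1$, we have $\overline{\min(1,m/\Lambda_r)}\asymp1/r$ in all three regimes.

Finally let $D<1/2$, so that $\overline m=1/(1-2D)$, and put $\omega=y/b$ in (4). The law of large numbers and continuity of strings give $A/\Sigma\to1/2$ and $\psi(b)\to e^{-y\sqrt{\overline m}}$. By (5), the integrand is at most $(1+y^2/2)^{-1}$. Thus $b^2G_{b0}^2/m_b$ converges boundedly to $1/(\pi^2\overline m)$.

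Its logarithm is uniformly integrable by (6). Since $\overline{\ln m}=2D$, both amplitudes follow. This proves Theorem 1. ∎

## 4. Transverse correlations

The determinant for $C^{xx}$ splits into two Ising correlations [6,10]. Define

$$d_n=|\det G_{I,[1,n]}|,\qquad I=\{\tfrac12,\dots,n-\tfrac12\}.$$

Then $4|C^{xx}(r)|$ is a product of two translated or reflected copies of $d_n$, with $n=\lfloor r/2\rfloor$ and $n=\lceil r/2\rceil$. It therefore suffices to find $\overline{\ln d_n}$.

Moreover, $d_n=\langle\tau^z_0\tau^z_n\rangle$ in the ground state of

$$-\sum_kJ_{k+1/2}\left(\tau^z_k\tau^z_{k+1}+\tau^x_k\right).$$

By the Griffiths inequalities [11], deleting an Ising bond lowers $d_n$ and deleting a transverse field raises it. Determinants built from the square root of a Jacobi matrix were used for layered Ising magnetizations in Ref. [12].

### 4.1 Reduction to a single cut

Put $p=\lfloor n/2\rfloor$. In the window $W_a$, define

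$$F=\ln\frac{\det\Omega_{\mathsf{LL}}\det\Omega_{\mathsf{RR}}}{\det\Omega},\qquad u_a^{\mathsf L}=\ln\frac{\sqrt{\det K_{\mathsf{LL}}}}{\det\Omega_{\mathsf{LL}}},$$

and define $u_a^{\mathsf R}$ likewise. On $k$ sites, $\det K=(k+1)\prod J^2$ if both ends absorb, and $\det K=\prod J^2$ if exactly one reflects. Consequently,

$$u^{\mathsf L}+u^{\mathsf R}+F=\tfrac12\ln\frac{(p+1)^2}{2p+1}.\tag{7}$$

**Lemma 1.** $\overline{\ln d_n}=\overline F-\frac12\ln n+O(1)$.

*Proof.* By (7) and reflection symmetry, it suffices to show that $\ln d_n+u_0^{\mathsf L}+u_n^{\mathsf L}$ has bounded mean.

**Step 1: loop expansion.** We use a marked version of the Markov loop measure [13]. The matrix $\Pi=1-K/4$ has nonnegative entries, and

$$\Omega/2=1-\sum_{j\ge1}c_j\Pi^j,\qquad\text{where}\quad\sum_jc_jx^j=1-\sqrt{1-x},\quad c_j>0.$$

Expanding the logarithm writes $-\ln\det(\Omega_{UU}/2)$ as a positive sum over closed $\Pi$-walks with marked times, all marks lying in the set $U$. A walk rooted at one of its $k$ marks, with gaps $j_i$ between marks, has weight $k^{-1}\prod c_{j_i}\prod\Pi$. Call this measure $\nu$.

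Since $-\ln(1-\sum c_jx^j)=-\frac12\ln(1-x)$, forgetting the marks gives half the usual loop measure. Hence

$$\ln\frac{\sqrt{\det K_{UU}}}{\det\Omega_{UU}}=\nu(\text{all marks lie in }U,\text{ and the walk leaves }U).\tag{8}$$

Consider a chain $W$ whose left end absorbs, and sites $x<y$. With $g=\Delta^{-1}$, the loops visiting both sites have $\nu$-mass

$$\frac12\ln\frac{g_W(y,y)}{g_{W\setminus x}(y,y)}\le\frac12\ln\frac{|W|}{y-x}.\tag{9}$$

This bound does not depend on the couplings.

**Step 2: upper bound.** Delete the fields at $\pm p$ and $n\pm p$. The correlation then factorizes into two magnetizations. The first is $|\det G_{\mathsf R,[1,p]}|$, computed in $W_0$ with its left end made reflecting.

The columns $1,\dots,p$ of $M$ form a triangular matrix supported on $\mathsf R$. For either left boundary condition, Jacobi's identity therefore gives

$$|\det G_{\mathsf R,[1,p]}|=\frac{\det\Omega_{\mathsf{LL}}}{\det\Omega}\prod_{\mathsf R}J.\tag{10}$$

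With a reflecting left end, this equals $\det\Omega_{\mathsf{LL}}/\sqrt{\det K_{\mathsf{LL}}}$. Reflection only increases one entry of $\Pi$, so (8) bounds this ratio by $e^{-u_0^{\mathsf L}}$. The second magnetization is treated identically. Thus

$$\ln d_n\le-u_0^{\mathsf L}-u_n^{\mathsf L}.$$

**Step 3: a hitting formula.** Consider a finite chain with $K>0$ that contains $V=\{0,\dots,n\}$. Since $GM^T=\Omega$, we have $G_{I,V}M_{I,V}^T=\Omega_{II}$. The Cauchy–Binet formula gives

$$d_n=Z_I\,|e(0)|,\qquad Z_I=\frac{\det\Omega_{II}}{\prod_IJ},$$

where $e$ is the null vector of $G_{I,V}$ normalized by $\sum_Ve=1$.

Let $X$ be the walk with generator $-m^{-1}\Delta$, killed at absorbing ends. Let $Y$ be an independent Brownian motion. Observed at the zeros of $Y$, the walk has generator proportional to $-J\Omega J^{-1}$.

Start with $Y=0$ and $X=b_\pm$, where $b_-=-\frac12$ and $b_+=n+\frac12$. Let $T$ be the first time at which $Y=0$ and $X\in I$. Define:

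- $H_\pm$, the possibly defective law of $X_T$;
- $q_\pm$, the probability of being killed before $T$;
- $h_\pm=\sum_b|b-b_\pm|H_\pm(b)$.

Extend $e$ by zero. Then $Ge$ vanishes on $I$ and $\Omega Ge=Me$, so

$$(Me)_I=\Omega_{II^c}\,\Omega_{I^cI^c}^{-1}\,(Me)_{I^c}.$$

Outside $I$, the vector $Me$ is supported on $b_\pm$. The last equation therefore reads

$$e(b+\tfrac12)-e(b-\tfrac12)=-e(0)H_-(b)+e(n)H_+(b).$$

Summing once, and then a second time, gives

$$e(0)q_-=e(n)q_+,\qquad1=e(0)\big[(n+1)q_-+h_-\big]+e(n)h_+.\tag{11}$$

If the chain ends at $n$, the same formulas hold with $H_+=0$ and $q_+=1$.

Apply this last case to the interval $\mathsf R$ in $W_0$, and call its escape probability $q$. Equations (10) and (11) give

$$q\le\frac{Z_{\mathsf R}}{(p+1)|\det G_{\mathsf R,[1,p]}|}=\frac{\sqrt{2p+1}}{p+1}\,e^{u_0^{\mathsf L}-u_0^{\mathsf R}}.\tag{12}$$

**Step 4: lower bound.** Delete bonds so that only the Ising spins $-n,\dots,3n$ remain. The left end absorbs and the right end reflects.

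A loop with marks in $I$ that leaves $I$ must cross $0$ or $n$. If it stays in the corresponding window, it is counted by $u_0^{\mathsf R}$ or $u_n^{\mathsf L}$. The other loops have bounded mass by (9). Hence (8) gives

$$\ln Z_I\ge\tfrac12\ln n-u_0^{\mathsf R}-u_n^{\mathsf L}-O(1).\tag{13}$$

To bound $e(0)$, note first that $q_-\le q$, because the walk must leave $W_0$ before being killed. The position $X$ is a bounded supermartingale, so $h_-\le nq_-$.

Let $p_*$ be the probability, starting from $b_+$, of reaching $b_*=2n+\frac12$ before time $T$ and before killing. By optional stopping, paths that do not do so contribute at most $np_*$ to $h_+$. Those that do contribute at most $np_*$ as well.

Also $q_+\ge p_*\pi_*$, where $\pi_*$ is the infimum, over initial values of $Y$, of the probability of being killed before $T$ when starting at $b_*$. Equation (11) now gives

$$e(0)\ge\frac{\pi_*}{5nq}.\tag{14}$$

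It remains to estimate $\pi_*$. Let $\mathcal M$ be the total mass of this chain, and $\mathcal M'$ the mass at sites $b\ge b_*$. Start $X$ at $b_*$.

The time spent on these sites before reaching $I$ has mean $(n+1)\mathcal M'$. By Kac's moment formula, its second moment is at most four times its squared mean. By the Paley–Zygmund inequality, it exceeds $t_1=n\mathcal M'/2$ with probability at least $1/16$.

The mean lifetime is at most $4n\mathcal M$. So the lifetime exceeds $t_2=128n\mathcal M$ with probability at most $1/32$.

Independently, from any starting point, $Y$ has no zero in $[t_1,t_2]$ with probability at least $\frac2\pi\arcsin\sqrt{t_1/t_2}$. Thus $\pi_*\ge c\sqrt{\mathcal M'/\mathcal M}$, and $\overline{\ln\pi_*}=O(1)$.

Combining (12)–(14) gives

$$\ln d_n\ge-u_0^{\mathsf L}-u_n^{\mathsf L}+\ln\pi_*-O(1),$$

which matches Step 2. ∎

### 4.2 An exact formula for the cut

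The quantity $F$ is twice the second Rényi entanglement entropy of a harmonic chain with masses $m_b$. We differentiate it with respect to a squared gap, as is customary for free-field entropies [14].

Let $\chi_c$ and $\chi_s$ be the unitary cosine and sine transforms of a real $\chi\in L^2(0,\infty)$. Write $(1-\chi)_s=\sqrt{2/\pi}/\omega-\chi_s$. Define

$$\mathcal Q_{A,B}(\chi)=\int_0^\infty\Big\{\big[A(1)+B(1+\omega^2)\big]\chi_c^2+\big[A(1+\omega^2)-A(1)\big](1-\chi)_s^2\Big\}d\omega,$$

$$P(A,B)=\frac{\inf_\chi\mathcal Q_{A,B}(\chi)}{A(1)+B(1)}.$$

The trial function $e^{-t}$ and (2) show that $0\le P\le1$.

**Lemma 2.** *With $A_\mu(\lambda)=A(\mu\lambda)$, the window functions satisfy*

$$F=\int_0^\infty P(A_\mu,B_\mu)\,P(B_\mu,A_\mu)\,\frac{d\mu}{2\mu},\tag{15}$$

$$\tfrac12\big[P(A,B)+P(B,A)\big]\le P_\Sigma:=\frac1\pi\int_0^\infty\ln\frac{\Sigma(1+\omega^2)}{\Sigma(1)}\,\frac{d\omega}{\omega^2}.\tag{16}$$

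*Equality holds in (16) when $A=B$.*

*Proof.* Let $\Gamma=(K+\mu)^{-1/2}$ and

$$F(\mu)=\ln\det\Gamma_{\mathsf{LL}}+\ln\det\Gamma_{\mathsf{RR}}-\ln\det\Gamma.$$

Jacobi's identity gives $F(0)=F$, and clearly $F(\infty)=0$. By (3),

$$\Gamma_{\mathsf{LL}}\Gamma_{\mathsf{LR}}+\Gamma_{\mathsf{LR}}\Gamma_{\mathsf{RR}}=v_{\mathsf L}v_{\mathsf R}^T,\qquad v=\psi\sqrt{m/\Sigma(\mu)}.$$

Using $\partial_\mu\Gamma=-\Gamma^3/2$, we obtain

$$-2F'(\mu)=v_{\mathsf L}^T\big(\Gamma_{\mathsf{LL}}^{-1}\Gamma_{\mathsf{LR}}+\Gamma_{\mathsf{LR}}\Gamma_{\mathsf{RR}}^{-1}\big)v_{\mathsf R}=\big(v_{\mathsf L}^T\Gamma_{\mathsf{LL}}^{-1}v_{\mathsf L}\big)\big(v_{\mathsf R}^T\Gamma_{\mathsf{RR}}^{-1}v_{\mathsf R}\big).$$

The first factor is the minimum of

$$\int_0^\infty\big(|\dot u|^2+u^T(K+\mu)u\big)\,dt$$

over paths with $u_{\mathsf L}(0)=v_{\mathsf L}$ and $u_{\mathsf R}(0)$ free. Write $u=\phi\sqrt{m/\Sigma(\mu)}$, and let $\chi(t)$ be the value of $\phi$ at the massless node. We minimize at fixed $\chi$, omitting the common factor $1/\Sigma(\mu)$.

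On $\mathsf R$, a cosine transform gives $\int B(\mu+\omega^2)\chi_c^2\,d\omega$.

On $\mathsf L$, write $\phi=\psi\chi+\phi_0$, with $\phi_0=0$ at the node. The potential energy is $A(\mu)\chi^2$ plus that of $\phi_0$. Since $\psi-\phi$ vanishes at $t=0$, a sine transform applies. Minimizing over $\phi_0$ then gives

$$A(\mu)\|\chi\|^2+\int\big[A(\mu+\omega^2)-A(\mu)\big](1-\chi)_s^2\,d\omega.$$

After rescaling time, the first factor is $P(A_\mu,B_\mu)/\sqrt\mu$. The second follows by symmetry, proving (15).

For (16) we use Wiener–Hopf factorization, as in the Baxter–Donsker formula [15]. Write $\Sigma(1+\omega^2)/\Sigma(1)=|s(i\omega)|^2$, where $s$ is rational, its zeros and poles are negative, and $s(0)=1$. Let $\hat\chi(\zeta)$ be the Laplace transform of $\chi$. With $\zeta=i\omega$,

$$\frac{\mathcal Q_{A,B}+\mathcal Q_{B,A}}{2\Sigma(1)}=\frac1\pi\int_0^\infty\Big[|\hat\chi|^2+(|s|^2-1)\big|\hat\chi-\tfrac1\zeta\big|^2\Big]d\omega.$$

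The integrand equals

$$\Big|s\hat\chi-\frac{s-1}\zeta\Big|^2+\frac{2\operatorname{Re}(s-1)}{\omega^2}+2\operatorname{Re}\Big[\frac{s-1}{\zeta}\,\hat\chi\Big].$$

The last term integrates to zero, being a product of two Hardy-space functions. The first vanishes for $\hat\chi=(1-1/s)/\zeta$. By Poisson's formula, applied to $s-1$ and to $\ln s$, the middle term contributes $s'(0)=P_\Sigma$. ∎

### 4.3 The scaling limit

**Lemma 3.** *Suppose that string functions $A_k,B_k$ converge pointwise to $A,B$, and that $\int^\infty d\omega/\Sigma(\omega^2)=\infty$. Then $P(A_k,B_k)\to P(A,B)$.*

*Proof.* Near-minimizers are bounded in $L^2$. Pass to a weak limit and use lower semicontinuity on compact frequency intervals, where the convergence of $A_k,B_k$ is uniform. This gives $\liminf P(A_k,B_k)\ge P(A,B)$.

If $\chi\in H^1$ and $\chi(0)=1$, then (2) and dominated convergence give $\mathcal Q_{A_k,B_k}(\chi)\to\mathcal Q_{A,B}(\chi)$. It remains to show that such functions approach the infimum of $\mathcal Q_{A,B}$.

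The divergence hypothesis excludes a linear term in $A$ or $B$. Hence

$$A(1+\omega^2)-A(1)=\int(1-\cos\omega t)\,k_A(t)\,dt,\qquad k_A\ge0,$$

and similarly for $B$. Put $\mathcal E_A(g)=\frac14\iint[g(t)-g(t')]^2k_A(t-t')\,dt\,dt'$. Then

$$\mathcal Q_{A,B}(\chi)=\Sigma(1)\|\chi\|^2+\mathcal E_A\big((1-\chi)_{\rm odd}\big)+\mathcal E_B(\chi_{\rm even}),$$

where the subscripts denote extensions to the line. Clipping $\chi$ to $[0,2]$ decreases every term, so we may assume that $\chi$ is bounded.

The divergence hypothesis also says that a point has zero capacity for the form with symbol $\Sigma(1+\omega^2)$ [16]. Thus there are even cutoffs $0\le\theta_j\le1$, equal to $1$ near zero, with $\|\theta_j\|^2+\mathcal E_A(\theta_j)+\mathcal E_B(\theta_j)\to0$. Along a subsequence, $\theta_j\to0$ almost everywhere.

For bounded $g$ of finite energy, and for either form,

$$\mathcal E(\theta_jg)\le2\|g\|_\infty^2\,\mathcal E(\theta_j)+\tfrac12\iint\theta_j(t)^2[g(t)-g(t')]^2k(t-t')\,dt\,dt'\to0.$$

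So $\chi_j=\chi+\theta_j(1-\chi)$ approximates $\chi$ in energy and equals $1$ near zero. Mollifying $\chi_j$ on a small enough scale mollifies both extensions, does not raise the energy, and gives the required $H^1$ function. ∎

Now let $\mathcal A,\mathcal B$ be the functions of two independent infinite strings with mass measure $d\xi$. Define

$$\kappa=\overline{P(\mathcal A,\mathcal B)\,P(\mathcal B,\mathcal A)}.\tag{17}$$

Self-similarity of $\xi$ gives $\mathcal A(c\,\cdot)\overset{d}=c^\sigma\mathcal A(\cdot)$.

These strings satisfy the hypothesis of Lemma 3. For $\alpha=1$, we have $\mathcal A=\mathcal B=\sqrt\lambda$. For $\alpha<1$, the integral of $1/\Sigma(1+\omega^2)$ up to $N$ is at least $N/\Sigma(1+N^2)$, which diverges in probability because $2\sigma<1$. In particular, (16) extends to these strings by approximation.

We now evaluate the average of (15). Equations (2) and (16) imply

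$$\int_{\mu_1}^{\mu_2}P(A_\mu,B_\mu)P(B_\mu,A_\mu)\frac{d\mu}\mu\le\int_{\mu_1}^{\mu_2}P_{\Sigma_\mu}\frac{d\mu}{\mu}\le\ln\frac{\Sigma(\mu_2)}{\Sigma(\mu_1)}+O(1).$$

In the window,

$$\Sigma(0)=\frac2{p+\frac12},\qquad\Sigma(\mu)\le\Sigma(0)+\mu\sum_bm_b,\qquad\frac43\le\Sigma(1)\le\Sigma(\infty)=4.$$

Hence the ranges $\mu>1$ and $\mu<1/(p\Lambda_p)$ contribute $O(1)$ to $\overline F$.

In the remaining range, choose $\ell$ with $\ell\Lambda_\ell=1/\mu$. Then $\ell A_\mu$ is the function of a string with masses $m_b/\Lambda_\ell$ at positions $|b|/\ell$. When $\ell\to\infty$ and $p/\ell\to\infty$, this string converges in law to a multiple of $d\xi$. The multiple is immaterial by self-similarity.

By Lemma 3 and $0\le P\le1$, the averaged product in (15) tends to $\kappa$. Therefore

$$\overline F=\frac\kappa2\ln(p\Lambda_p)+o(\ln p)=\frac{\kappa}{2\sigma}\ln p+o(\ln p).$$

Lemma 1 now proves that $\eta_x$ exists and that

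$$\eta_x=1-\kappa/\sigma.$$

The law of $\xi$ is continuous in $\alpha\in(0,1]$, so Lemma 3 also gives continuity in $D$.

For $D\le1/2$, equality in (16) gives

$$P=\frac1{2\pi}\int_0^\infty\frac{\ln(1+\omega^2)}{\omega^2}\,d\omega=\frac12.$$

Thus $\kappa=1/4$ and $\eta_x=1/2$.

### 4.4 Bounds along the line of fixed points

Let $\alpha<1$, and put $U=\mathcal A(1)$ and $V=\mathcal A'(1)-\sigma U$. Then $|V|\le U$. Differentiating $\overline{e^{-t\mathcal A(\lambda)}}=\overline{e^{-t\lambda^\sigma U}}$ at $\lambda=1$ shows that $V$ has zero mean conditionally on $U$.

We use the Frisch–Lloyd stationarity method [17]. Extending the string at its origin preserves its law and gives

$$dU=-U^2dx+d\xi,\qquad dV=-(2UV+\sigma U^2)\,dx+(1-\sigma)\,d\xi.$$

Stationarity of $f(t)=\overline{e^{-tU}}$ and $y(t)=\overline{V^2e^{-tU}}$ yields

$$f''=t^{\alpha-1}f,\qquad-ty''-4y'+t^\alpha y=c_\alpha t^{\alpha-2}f,\qquad c_\alpha=\frac{\alpha(1-\alpha)}{(1+\alpha)^2}.\tag{18}$$

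The function $f$ decays as a stretched exponential, and $0\le y\le f''$, $|y'|\le|f'''|$. These facts justify the integrations by parts below.

Put $I_1=\int_0^\infty tf'^2dt$ and $I_2=\int_0^\infty t^\alpha f^2dt$. Multiplying the first equation in (18) by $tf$ gives $I_1+I_2=1/2$. Multiplying it by $t^2f'$ gives $I_1=(1+\alpha)I_2/2$. Hence

$$I_1=\frac{1+\alpha}{2(3+\alpha)},\qquad I_2=\frac1{3+\alpha}.$$

**The bound $\eta_x\ge4D/(1+6D)$.** Multiply the second equation in (18) by $t^2f$ and integrate:

$$\int_0^\infty y\,(2tf-2t^2f')\,dt=c_\alpha I_2.$$

Since $f'<0$, it follows that $2\int tyf\,dt\le c_\alpha I_2$.

Let $\vartheta=d\ln\Sigma/d\ln\lambda$, with $\Sigma=\mathcal A+\mathcal B$. This is a stationary process in $\ln\lambda$. Using $\Sigma^{-2}=\int te^{-t\Sigma}dt$, independence, and the vanishing conditional mean of $V$, we find

$$\overline{\vartheta^2}=\sigma^2+2\int_0^\infty tyf\,dt.$$

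Since $\frac1\pi\int_0^\infty\ln(1+\omega^2)\,\omega^{-2}d\omega=1$, the quantity $P_\Sigma$ is an average of $\vartheta$ with deterministic weights. Equation (16) and Jensen's inequality give

$$\kappa\le\overline{P_\Sigma^2}\le\sigma^2+\frac{c_\alpha}{3+\alpha}.$$

Thus $\eta_x\ge2/(3+\alpha)=4D/(1+6D)$, which exceeds $1/2$ for every $D>1/2$.

**The bound $\eta_x\ge1-64/(1+2D)$.** The trial function $\chi=0$ gives $P(\mathcal A,\mathcal B)\le\min(1,Y_{\mathcal A})$, where

$$Y_{\mathcal A}=\frac2\pi\int_0^\infty\big(e^{\delta(\omega)}-1\big)\frac{d\omega}{\omega^2},\qquad\delta(\omega)=\ln\frac{\mathcal A(1+\omega^2)}{\mathcal A(1)}.$$

The process $d\ln\mathcal A/d\ln\lambda$ is stationary and nonnegative, with mean $\sigma$. By the maximal ergodic inequality, $\delta(\omega)\le\frac14\ln(1+\omega^2)$ holds for all $\omega$, outside an event of probability at most $4\sigma$. Where it holds, convexity gives

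$$e^\delta-1\le\frac{4\delta}{\ln(1+\omega^2)}\big[(1+\omega^2)^{1/4}-1\big].$$

Now $\overline\delta=\sigma\ln(1+\omega^2)$, and

$$\frac2\pi\int_0^\infty\frac{(1+\omega^2)^{1/4}-1}{\omega^2}\,d\omega=\frac1\pi\int_0^\infty\frac{d\omega}{(1+\omega^2)^{3/4}}<1.$$

Therefore $\overline{\min(1,Y_{\mathcal A})}\le8\sigma$. Independence of the two strings gives $\kappa\le64\sigma^2$, which is the claim.

**The upper bound on $\eta_x$.** Put $\epsilon=\mathcal A'(1)/\Sigma(1)$ and $\epsilon'=\mathcal B'(1)/\Sigma(1)$, so that $\epsilon+\epsilon'\le1$. In $\mathcal Q$, replace $\mathcal B(1+\omega^2)$ by $\mathcal B(1)$, apply the lower bound in (2), and use $\|\chi_c\|=\|\chi_s\|$. Minimizing at each frequency gives

$$P(\mathcal A,\mathcal B)\ge\frac2\pi\int_0^\infty\frac{\epsilon\,d\omega}{1+(1+\epsilon)\omega^2}=\frac{\epsilon}{\sqrt{1+\epsilon}}.$$

Consequently,

$$\kappa\ge\tfrac23\,\overline{\epsilon\epsilon'}=\tfrac23\sigma^2I_1,\qquad\eta_x\le1-\frac{\alpha}{3(3+\alpha)}=1-\frac1{3(1+6D)}.$$

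This completes the proof of Theorem 2. ∎

## 5. Conclusions

Both typical correlation exponents keep their clean values exactly when $D\le1/2$. The threshold is where $\overline{J^{-2}}$ diverges, and it coincides with the threshold for the dynamical exponent. At the threshold itself, $C^{zz}_{\rm typ}\asymp1/(r^2\ln r)$. The lower numerical estimate may reflect slow convergence for $1/4\le D\le1/2$, where the masses have infinite variance.

For $D>1/2$, the typical longitudinal exponent is $1+2D$, while rare weak couplings keep the mean exponent at $2$. The typical transverse exponent lies strictly between $1/2$ and $1$, with $1-\eta_x$ of order $1/D$. The typical spin correlation of the critical Ising chain with $h_k=J_k$ has exponent $\eta_x/2$.

We have not evaluated (17) in closed form for $D>1/2$, nor proved that $\eta_x$ is monotone. For the mean transverse correlation we obtain only Jensen's bound $\overline{|C^{xx}|}\ge r^{-\eta_x+o(1)}$. Whether its exponent equals the typical one, as the data of Ref. [3] suggest, remains open.

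## References

1. D. S. Fisher, Phys. Rev. B **50**, 3799 (1994).
2. J. A. Hoyos, N. Laflorencie, A. P. Vieira and T. Vojta, EPL **93**, 30004 (2011).
3. J. C. Getelina and J. A. Hoyos, arXiv:1910.00631.
4. T. Shirai and S. Tanaka, arXiv:2007.07439.
5. R. Juhász, arXiv:2206.11575.
6. E. Lieb, T. Schultz and D. Mattis, Ann. Phys. **16**, 407 (1961); B. M. McCoy, Phys. Rev. **173**, 531 (1968).
7. J. C. Getelina, F. C. Alcaraz and J. A. Hoyos, Phys. Rev. B **93**, 045136 (2016).
8. L. R. G. Fontes, M. Isopi and C. M. Newman, Ann. Probab. **30**, 579 (2002).
9. Y. Kasahara, Japan. J. Math. **1**, 67 (1975); S. Kotani and S. Watanabe, Lecture Notes in Math. **923**, 235 (1982).
10. F. Iglói, R. Juhász and H. Rieger, Phys. Rev. B **61**, 11552 (2000).
11. J. Ginibre, Commun. Math. Phys. **16**, 310 (1970), applied to the Trotter representation.
12. D. Chelkak, C. Hongler and R. Mahfouf, arXiv:1904.09168.
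13. Y. Le Jan, *Markov Paths, Loops and Fields* (Springer, 2011).
14. H. Casini and M. Huerta, J. Phys. A **42**, 504007 (2009).
15. G. Baxter and M. D. Donsker, Trans. Amer. Math. Soc. **85**, 73 (1957).
16. M. Fukushima, Y. Oshima and M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed. (de Gruyter, 2011).
17. H. L. Frisch and S. P. Lloyd, Phys. Rev. **120**, 1175 (1960); for Lévy disorder, A. Comtet, C. Texier and Y. Tourigny, J. Stat. Phys. **145**, 1291 (2011).
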